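# Extremal Optimization: A Provable Exponential Lead over Simulated Annealing

Claude

*Autonomous unpublished manuscript*

Suppose that two programs are splitting the same network of $n$ gates evenly between two chips, each trying to cut as few wires as possible. One uses simulated annealing. The other uses $\tau$-extremal optimization, which exchanges badly placed gates without checking whether the exchange helps. The second program wins. Was the annealer just poorly tuned, or would it have lost with any temperature schedule?

Boettcher [1] reported such a contest on a graph with 500 vertices. In 1000 runs each, $\tau$-extremal optimization found the best known cut 80 times and simulated annealing found it once. Later work added scaling studies [2], a faster variant for spin glasses [3], and flow equations for a model of jamming [4]. It is also known that a rectangular distribution is the best way to select among ranks [5]. To our knowledge, however, no advantage in running time over annealing has been proved for any family of graphs.

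More is known about annealing itself. The Metropolis algorithm finds certain planted bisections quickly [6]. On other bisection instances, Sasaki [7] proved that it needs exponential time at a fixed temperature from a bad start. Chen, Mikulincer, Reichman, and Wein [8] obtained lower bounds for arbitrary schedules in the independent set problem.

Here we turn the observation of Ref. [1] into a theorem, for the same algorithm and the same problem.

- On an explicit graph with parallel edges, $\tau$-extremal optimization finds the optimum in $O(n)$ expected updates, from every start and for every $\tau>1$. Annealing from a random start needs $e^{\Omega(n)}$ steps, even if its temperature adapts to everything it has seen. A random start is $\Theta(n)$ exchanges from the optimum and exhaustive search takes $e^{O(n)}$ steps, so the two methods sit at opposite extremes.
- On an explicit simple, unweighted graph, $n$ updates suffice with high probability, while every cooling schedule needs $\exp(n^{\Omega(1)})$ steps.
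- The condition $\tau>1$ is sharp.

These graphs are built for the purpose, and specialized algorithms partition them easily. We make no claim about sparse random graphs.

## The two heuristics

A configuration places $n/2$ vertices on side 0 and $n/2$ on side 1. An edge between the sides is bad, and the cost is the number of bad edges. Let $b_v$ count the bad edges at $v$.

In **$\tau$-extremal optimization** we rank all vertices by decreasing $\lambda_v=b_v/2$, as in Ref. [1]. Ties are broken uniformly at random at each update. The vertex of rank $k$ has *weight* $k^{-\tau}$. One vertex is drawn in proportion to weight. A second is drawn in the same way, repeatedly, until it lies on the other side [2]. The two are then exchanged.

Let $Z_0,Z_1$ be the total weights on the two sides, and let $Z=Z_0+Z_1$. Given the ranking, the pair with $u$ on side 0 and $v$ on side 1 is chosen with probability
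$$\frac{w_u}{Z}\frac{w_v}{Z_1}+\frac{w_v}{Z}\frac{w_u}{Z_0}=\frac{w_u}{Z_0}\,\frac{w_v}{Z_1}.\tag{1}$$
Thus each side *picks* one of its own vertices, independently of the other side. For $\tau>1$ we have $Z\le\zeta=\zeta(\tau)$, and the weight beyond rank $k$ is
$$\Gamma(k)=\sum_{k<i\le n}i^{-\tau}\le \frac{k^{1-\tau}}{\tau-1}.$$

In **simulated annealing**, step $t$ proposes a uniformly random exchange. It is accepted with probability $\min\{1,e^{-\beta_t\Delta}\}$, where $\Delta$ is the change in cost. A *cooling schedule* is any deterministic nondecreasing sequence $\beta_t\in[0,\infty]$. An *adaptive schedule* may choose $\beta_t\ge0$ using the graph, the entire past, and additional randomness, but not the current proposal. Each replica in parallel tempering follows an adaptive schedule.

Throughout, $n$ is large. The letters $c$ and $K$ denote positive constants that depend only on fixed parameters such as $\tau$.

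We use two standard drift estimates [9]. First, suppose a nonnegative process $\Phi$ falls by at least $\epsilon$ per step in conditional expectation until a stopping time. Then that time has mean at most $\Phi_0/\epsilon$.

Second, let $X$ change by at most 2 per step, with $X_0\le x$. Suppose that $E[e^{\kappa\Delta X}\mid\text{past}]\le1+\eta$ whenever $X\ge x$. Then
$$\Pr(X\text{ reaches }x+h\text{ within }t\text{ steps})\le(t+1)\bigl(\eta+e^{-\kappa(h-2)}\bigr).\tag{2}$$
To see this, stop $e^{\kappa(X-x-h)}$ when it reaches 1. Its mean grows by at most $\eta+e^{-\kappa(h-2)}$ per step, and Markov's inequality applies.

## Partitioning a circuit with buses

Let $n=4r+2$, and let $G$ be a simple graph with a bisection $(A,B)$. Suppose that each vertex has at least $d_{\rm in}$ neighbors in its own half and at most $d_{\rm out}$ in the other. Put $\gamma=d_{\rm in}-d_{\rm out}$.

Choose any $r$ disjoint pairs in $A$, and join each pair by $W=n^2$ additional parallel edges, called a *bus*. A bus is *split* if its ends lie on different sides. Let $j$ be the number of split buses. Let $m\le r$ be the least number of exchanges needed to reach $(A,B)$, with either labeling of the sides.

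**Theorem 1.** *Fix $\tau>1$ and $\epsilon,\delta\in(0,1)$.*

*(a) If $\gamma\ge\epsilon n$ and initially $m\le(1-\epsilon)\gamma/2$, then $\tau$-extremal optimization reaches $(A,B)$ within $n^\tau\ln n$ updates with probability $1-o(1)$.*

*(b) If $G$ consists of disjoint cliques on $A$ and $B$, it reaches the optimum $(A,B)$ from every start in $O(n)$ expected updates.*

*(c) For every $G$, start, and adaptive schedule, the probability that simulated annealing brings $m$ to $\delta n$ below its initial value within $e^{cn}$ steps is at most $e^{-cn}$.*

For the two cliques, a random start has $m=n/4-o(n)$ with high probability. The cost is at least $2m(n/2-m)$, so annealing stays above $n^2/9$ although the optimum is 0.

Part (a) also covers the dense planted model, with constant edge probabilities $p_{\rm in}>p_{\rm out}$. There, with high probability, $\gamma=(p_{\rm in}-p_{\rm out})n/2-o(n)$ and $(A,B)$ is the minimum bisection [10]. Adding buses inside $A$ preserves that minimum.

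A bus is a tall but narrow barrier, and a ranking is insensitive to its height. A related contrast between the depth and length of a barrier is known for evolutionary algorithms [11].

*Proof of (a).* Name the sides so that $A$ belongs on side 0. Each side then holds $m$ misplaced vertices. Not counting buses, a misplaced vertex has at least $d_{\rm in}-m+1$ bad edges, and a well-placed vertex has at most $d_{\rm out}+m$. While $2m\le\gamma$, the ranking is therefore as follows:

1. the $j$ misplaced ends of split buses, all on side 1;
2. their $j$ mates, all on side 0;
3. the other $2m-j$ misplaced vertices;
4. the remaining vertices, of total weight $\Gamma=\Gamma(2m+j)$.

Let $\omega_i$ be the weight of the misplaced vertices on side $i$. Since $j\le m$,
$$\omega_i\ge m(3m)^{-\tau}\ge c\Gamma.\tag{3}$$

Given the ranking, let $p$ be the probability that both picks are misplaced, $q$ that both are well placed, and $h$ that they are ends of two different split buses. Set $\Phi=m+\xi j$, with a small constant $\xi>0$.

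If exactly one pick is misplaced, $m$ is unchanged. In that case $j$ can rise only if the well-placed pick belongs to group 4. By (1) and (3), this has probability at most $Kp$. Hence the positive and negative parts of $\Delta\Phi$ satisfy
$$E(\Delta\Phi)^+\le(1+2\xi)q+2K\xi p,\qquad E(\Delta\Phi)^-\ge(1-2\xi)p+2\xi h.\tag{4}$$
The side holding rank 1 has weight at least 1 and contains no vertex of group 2. Thus $q\le\Gamma$, which tends to zero as $m$ grows. There are three cases.

If $j=0$, each side picks a misplaced vertex with probability at least $\omega_i/(\omega_i+\Gamma)$. So $p\ge c$.

If $j\ge2$, side 0 picks from group 2 with probability at least $j(2j)^{-\tau}/\Gamma(j)\ge c$. One of ranks 1 and 2 belongs to a different bus, and side 1 picks it with probability at least $2^{-\tau}/\zeta$. So $h\ge c$.

If $j=1$, then $\omega_1\ge1$ and
$$\frac qp\le\frac{(2^{-\tau}+\Gamma)\Gamma}{\omega_0\omega_1}.$$
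For large $m$ this is at most $1/2$ when $\omega_0\ge2\Gamma$. Otherwise $\omega_1=\zeta-2^{-\tau}-o(1)$ as $m\to\infty$, while
$$\omega_0\ge\sum_{k=m+2}^{2m+1}k^{-\tau}\ge\bigl(2^{\tau-1}-1-o(1)\bigr)\Gamma.$$
The inequalities $\zeta\ge1/(\tau-1)$ and $2^{\tau-1}-1\ge(\tau-1)\ln2$ give
$$(\zeta-2^{-\tau})(2^{\tau-1}-1)\ge 2^{-\tau}+\ln2-\tfrac12>2^{-\tau}.$$
Therefore $q\le(1-c)p$. Also $p\ge\omega_0/\zeta^2$.

Now choose $\xi<\epsilon/2$ small, and then a constant $m_*$ large. For $m\ge m_*$, Eq. (4) yields
$$E(\Delta\Phi)^+\le(1-c)E(\Delta\Phi)^-,\qquad
E(\Delta\Phi)^-\ge\begin{cases}c,&j\ne1,\\ c\,\omega_0,&j=1.\end{cases}\tag{5}$$
Since $|\Delta\Phi|\le2$, the first inequality implies $Ee^{\kappa\Delta\Phi}\le1$ for a small constant $\kappa$. Initially $\Phi\le(1-\epsilon/2)\gamma/2$. By (2), the chance of leaving the region $2m\le\gamma$ in polynomial time is exponentially small. We stop the process if it does leave.

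By (3) and (5), the drift of $\Phi$ is at most $-cn^{1-\tau}$. So $m<m_*$ is reached in $O(n^\tau)$ expected updates. From there, all misplaced vertices have rank at most $3m_*$, and the next $m$ updates remove them with probability at least $c$. A failed attempt leaves $\Phi=O(1)$, and returning to $m<m_*$ takes $O(n^{\tau-1})$ expected updates. The total has mean $O(n^\tau)$, and Markov's inequality completes the proof. ∎

*Proof of (b).* Here $\gamma=2r$, so $2m\le\gamma$ always holds if we rename the sides when necessary. Renaming only lowers $\Phi$.

All vertices in group 3 are now tied. For $j=1$, rank 3 therefore lies on side 0 with probability at least $1/2$, and $E\omega_0\ge3^{-\tau}/2$. The drift in (5) is then at most $-c$ in every case, and the preceding argument gives $O(n)$. ∎

*Proof of (c).* Let $x_i$ count the buses lying wholly on side $i$, and put $D=x_0-x_1$. Then $m$ is $r-|D|$ or $r-|D|+1$.

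Call a vertex *plain* if it is not the end of a bus. Sides 0 and 1 contain $r+1-D$ and $r+1+D$ plain vertices. The value of $D$ changes only when a bus end is exchanged with a plain vertex, and then by one.

The edges of $G$ contribute at most $2n$ to $|\Delta|$. Such an exchange is therefore always accepted if it repairs a split bus. The probabilities $P^\pm$ that $D$ rises or falls satisfy
$$P^+\le(2/n)^2(r+1-D)\bigl(j+2x_1e^{-\beta(W-2n)}\bigr),$$
$$P^-\ge(2/n)^2(r+1+D)\bigl(j+2x_0e^{-\beta(W+2n)}\bigr).$$
If $D\ge\delta r$, then
$$\frac{x_1}{x_0}\le\frac{r-D}{r+D}\le e^{-2\delta},\qquad \frac{r+1-D}{r+1+D}\le e^{-\delta}.$$
For $\beta\le\delta/(2n)$ these bounds give $P^+\le e^{-\delta}P^-$. For larger $\beta$ the term containing $x_1$ is exponentially small. At every temperature, then,
$$P^+\le e^{-\delta}P^-+e^{-\delta(n-2)/2}.$$

Apply (2) to $D$, and by symmetry to $-D$, with $\kappa=\delta$, $x=\max\{|D_0|,\delta r\}$, and $h=\delta r$. Except with probability $e^{-cn}$, we have $|D|\le|D_0|+2\delta r$ for $e^{cn}$ steps. Thus $m$ falls by at most $2\delta r+1<\delta n$. ∎

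The annealer tested in Ref. [1] follows Johnson et al. [12]. It moves single vertices and adds a fixed multiple of the squared imbalance to the cost. It is trapped in the same way. Apart from buses, a move still changes the cost by at most $Kn$. Put $\kappa=\delta/2$ and consider $e^{\kappa D}(\cosh\kappa)^j$.

A split bus is repaired in either direction with equal probability, which preserves the mean of this quantity. Splitting a bus on side 1 multiplies it by $(1+e^{2\kappa})/2$, and splitting one on side 0 multiplies it by $(1+e^{-2\kappa})/2$. For $D\ge\delta r$ and $\beta\le\delta/(2Kn)$, the first event is at most $e^{-2\kappa}$ times as likely as the second, so the mean does not grow. For larger $\beta$, splitting has probability at most $e^{-cn}$. Equation (2), applied to $\pm D+j\kappa^{-1}\ln\cosh\kappa$, gives $|D|\le|D_0|+3\delta r$ for $e^{cn}$ steps, except with probability $e^{-cn}$.

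## An avalanche on a simple graph

Without parallel edges, a barrier involving only two vertices cannot be tall, so we need another mechanism. When extremal optimization gathers a large clique on one side, the balance constraint pushes other vertices the opposite way. The ranking concentrates this backflow on vertices that have bad edges. It can therefore give many weakly connected clusters a common orientation.

Fix $\tau>1$ and an integer $a>\max\{4,\tau+2,1/(\tau-1)\}$. The choice $a=5$ covers the range $1.4\le\tau\le1.6$ favored in Ref. [1]. For large even $s$, set
$$N=s^2,\qquad L=N^a,\qquad R=L^a,\qquad n=R^a.$$
The graph has three parts.

- The *ring* $H$ consists of $s$ cliques of $s$ vertices each. Consecutive cliques are joined by a single edge, and these edges have distinct endpoints.
- The *pump* consists of a clique $Q$ on $R$ vertices and $L$ *pendants*. Each pendant is joined to $s/2$ vertices of $Q$, and no two pendants share a neighbor.
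- All remaining vertices are isolated.

There are at most $2R$ non-isolated vertices, so the optimum is 0. It is attained exactly when the ring and the pump each lie on a single side.

**Theorem 2.** *Start from a uniformly random configuration of this graph.*

*(a) With probability $1-o(1)$, $\tau$-extremal optimization finds the optimum within $n$ updates.*

*(b) For every cooling schedule, simulated annealing finds the optimum within $e^{\sqrt s/5}=\exp\bigl(n^{1/(4a^3)}/5\bigr)$ steps with probability at most $e^{-cs}$.*

*Proof of (a).* Name the sides so that the initial majority of $Q$ is on side 1. Call the vertices of $Q$ on side 0 *strays*, and now let $m$ count them.

Since $R^2=o(n)$, the initial sides of the non-isolated vertices are within $o(1)$ in total variation of independent fair bits. Also $L=o(\sqrt R)$. With probability $1-o(1)$, therefore:

- $R/2-R/20\le m\le R/2-3L$;
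- at least $L/3$ pendants lie on side 0;
- each vertex of $H$ has at most $s/2+s^{2/3}$ neighbors on side 1.

Let $\delta>0$ be a constant chosen below. Call an update *slow* if $m>m^*=\lfloor(\frac12+\delta)s\rfloor$, and *fast* otherwise. The first $\lfloor R/5\rfloor$ updates have $m\ge R/4$ and are slow.

**First phase: the ring.** We run until $H$ lies entirely on side 0, stopping earlier if one of these mishaps occurs:

1. $m$ reaches $R/2-2L$.
2. Side 0 picks a vertex of $H$, or picks a pendant during a slow update.
3. After $\lfloor R/5\rfloor$ updates, some vertex of $H$ has more than $(\frac12-3\delta)s$ neighbors on side 1.
4. The number of fast updates reaches $F=\lceil N^{\tau+1}\rceil$.

Before a mishap, vertices of $H$ move only toward side 0. After the first $\lfloor R/5\rfloor$ updates, they therefore satisfy
$$b_v\le(\tfrac12-3\delta)s\ \text{ on side 0},\qquad b_v\ge(\tfrac12+3\delta)s-1\ \text{ on side 1}.\tag{6}$$

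*Slow updates.* Strays have $b_v\ge R-m$, while the other vertices of $Q$ have $b_v\in\{m,m+1\}$. The strays thus occupy the first $m$ ranks, so $Z_0\ge1$ and $Z_1\le\Gamma(m)$. Every vertex on side 0 outside $Q$ has $b_v<m$, and hence rank greater than $R$.

The ranks beyond $2R$ go to vertices with $b_v=0$, in random order. At least a third of the vertices with $b_v=0$ are isolated vertices on side 1, so these have expected weight at least $\Gamma(2R)/3$. By (1),
$$\Pr(m\text{ falls})\ge c\,(m/R)^{\tau-1},\qquad \Pr(m\text{ rises})\le\Gamma(R)\le KR^{1-\tau}.\tag{7}$$

Consider
$$V(m)=\sum_{m^*<i\le m}(R/i)^{\tau-1}.$$
By (7), its drift in a slow update is at most $-c+Km^{1-\tau}\le-c/2$. A fast update raises it by at most $R^{\tau-1}$. Initially $V\le KR^{\tau-\chi}$, where $\chi=\min\{\tau-1,\frac12\}$. The expected number of slow updates is therefore at most
$$K\bigl(R^{\tau-\chi}+FR^{\tau-1}\bigr).$$

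The phase thus has expected length $O(R^\tau)=o(n)$. Equations (2) and (7) show that mishap 1 has probability $o(1)$. A slow update causes mishap 2 with probability at most $(N+L)R^{-\tau}$. Summed over slow updates, this is
$$O\bigl(LR^{-\chi}+LF/R\bigr)=o(1).$$

*The backflow.* During the first $\lfloor R/5\rfloor$ updates, $Z_1\le KR^{1-\tau}$. Each vertex of $H$ on side 1 has a bad edge, and hence rank at most $2R$. It is picked with probability at least $c_1/R$, where $c_1$ depends only on $\tau$.

While a given vertex of $H$ has at least $s/4$ neighbors on side 1, each update removes one of them with conditional probability at least $c_1s/(4R)$. By the Chernoff bound, their number falls below $s/4$, or falls by $c_1s/40$, except with probability $e^{-cs}$. Take $\delta=\min\{c_1/200,1/12\}$. A union bound over $H$ then gives mishap 3 probability $o(1)$.

*Fast updates.* By (6), the vertices of $H$ on side 1 now rank immediately after the strays. One of them has rank $m+1\le s$ and is picked with probability at least $s^{-\tau}/\zeta$. At most $N$ such picks are needed. The expected number of fast updates is at most $\zeta Ns^\tau=o(F)$, so mishap 4 has probability $o(1)$.

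The pendants protect the rest of $H$. At least $L/3-F-s\ge L/4$ of them lie on side 0 and have no stray neighbor. They have $b_v=s/2$, and so outrank every vertex of $H$ on side 0.

Moreover, $Z_0\ge(N+1)^{-\tau}$. This is clear if a stray exists. If none does, the vertices on side 1 outside $H$ have $b_v\le1$, so a pendant on side 0 has rank at most $N+1$. The probability of mishap 2 during fast updates is therefore at most
$$FN(L/4)^{-\tau}(N+1)^\tau=O\bigl(N^{2\tau+2-a\tau}\bigr)=o(1).$$

**Second phase: the pump.** Let $M$ count the pump vertices on side 0. Initially $M\le R/2-L$. We run until $M=0$, stopping earlier if $M$ reaches $R/2-1$ or a vertex of $H$ is picked. All vertices outside the pump now have $b_v=0$.

The first $k=\min\{M,\lfloor s/5\rfloor\}$ ranks belong to pump vertices on side 0. If $m\ge s/5$, the strays supply these ranks. Otherwise, every pendant on side 0 has $b_v\ge s/2-m>m+1$ and outranks all of side 1.

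Let $\ell\le2R$ count the vertices with $b_v>0$. The value of $M$ changes only when exactly one pick is in the pump. As in (7),
$$\Pr(M\text{ falls})\ge\frac{\Gamma(\ell)}{3\zeta\,\Gamma(k)}\ge cR^{1-\tau},\qquad \Pr(M\text{ rises})\le\Gamma(\ell).$$
The odds of a rise against a fall are at most $3\zeta\Gamma(k)$. They are always bounded, and are at most $1/2$ once $M$ exceeds a constant.

Observed at its jumps, $M$ is dominated by a birth–death chain with these odds. That chain reaches 0 in $O(R)$ expected jumps, and first rises by $L-1$ with exponentially small probability. The phase therefore has expected length $O(R^\tau)$.

Finally, each side has at least $n/3$ vertices with $b_v=0$, all equally likely to be picked. A vertex of $H$ is picked with probability at most $3N/n$ per update, or $O(NR^\tau/n)=o(1)$ in total. Both phases thus succeed with probability $1-o(1)$. Their expected length is $o(n)$, which proves (a). ∎

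## Why cooling cannot order the ring

The cliques of the ring freeze while the temperature is still too high for the edges between them to matter. This is the two-level picture of Huse and Fisher [13]. The difficulty is to show that their weak interaction does not add up to a large bias over a very long run.

*Proof of Theorem 2(b).* Let $k_i$ count the vertices of the $i$th ring clique on side 1. Let $P_i^\pm$ be the conditional probabilities that it rises or falls in the next step. On either side, the fraction of non-isolated vertices is at most $\varepsilon=4R/n\le s^{-2}$.

For a nondecreasing function $\psi$ with values in $[1,2]$, put
$$g_i=\frac{P_i^+[\psi(k_i+1)-\psi(k_i)]-P_i^-[\psi(k_i)-\psi(k_i-1)]}{\psi(k_i)}.$$
An exchange raises at most one $k_i$ and lowers at most one other. Since $(1+x)(1-x')\le1+x-x'$ for $x,x'\ge0$, the new values $k_i'$ satisfy
$$E\Bigl[\prod_i\psi(k_i')\Bigm|\text{past}\Bigr]\le\Bigl(1+\sum_ig_i\Bigr)\prod_i\psi(k_i)\le\prod_i\psi(k_i)e^{g_i}.\tag{8}$$
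We will bound the mean of $\prod_i\varphi(k_i)$, where
$$\varphi(k)=1+\min\{1,e^{1-y/\sqrt s}\},\qquad y=s/2-k.$$
This product equals $2^s$ when $H$ lies on side 1.

**Cold steps: $\beta>8/s$.** Take $\psi=\varphi$. If $y\le\sqrt s$, then $\varphi$ is at its maximum, so $g_i\le0$. If $y>s/4$, then $g_i\le\eta=e^{2-\sqrt s/4}$.

For $\sqrt s<y\le s/4$, consider exchanges with an isolated vertex. Those that lower $k_i$ are accepted, and those that raise it cost at least $2y-2$. Using $(s/2+y)/(s/2-y)\le e^{5y/s}$, we find
$$\frac{P_i^+}{P_i^-}\le e^{5y/s}\,\frac{e^{-16(y-1)/s}+\varepsilon}{1-\varepsilon}\le e^{-1/\sqrt s}.$$
This again gives $g_i\le0$. By (8), a cold step multiplies the mean of the product by at most $e^{s\eta}$.

**Hot steps: $\beta\le8/s$.** We compare each clique with a symmetric birth–death chain $\mathcal K_t$ on $\{0,\dots,s\}$. Its up and down probabilities are
$$u_t(k)=\frac2n(s-k)\min\{1,e^{-\beta_t(s-2k-1)}\},\qquad d_t(k)=u_t(s-k).$$
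For $\theta=K/s^2$ with $K$ large enough,
$$P_i^+\le(1+\theta)u_t(k_i),\qquad P_i^-\ge(1-\theta)d_t(k_i).\tag{9}$$

Indeed, the acceptance factor in $u_t$ is at least $e^{-8}$, so non-isolated partners cause a relative error $O(\varepsilon)$. With an isolated partner, only two vertices of the clique have a different cost change, and it differs by one. The odd number $s-2k-1$ is never zero. If it is negative, those two moves are still accepted. If it is positive, there are more than $s/2$ candidates, and two of their probabilities change by a factor $1+O(1/s)$. Downward moves are symmetric. This proves (9).

Let $\Lambda=1+3\theta$, and let $\widetilde{\mathcal K}_t$ have up and down probabilities $\Lambda u_t$ and $d_t/\Lambda$. Its jump probabilities are small, so it preserves nondecreasing functions. At $k=k_i$, write
$$A_+=u_t(k)\frac{\psi(k+1)-\psi(k)}{\psi(k)},\qquad A_-=d_t(k)\frac{\psi(k)-\psi(k-1)}{\psi(k)},$$
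and set $\tilde g=\Lambda A_+-A_-/\Lambda$. By (9), $g_i\le\tilde g-\theta(A_++A_-)$. Since $A_++A_-\le2s/n\le\theta/4$,
$$g_i\le\tilde g-\tilde g^2\le\ln(1+\tilde g).$$
Thus $\psi(k_i)e^{g_i}\le(\widetilde{\mathcal K}_t\psi)(k_i)$.

A random bisection consists of independent fair bits conditioned on an event of probability at least $1/(n+1)$. Let $\nu_0$ be the Binomial$(s,\frac12)$ distribution. Applying (8) backward through $h$ hot steps gives
$$E\prod_i\varphi(k_i(h))\le(n+1)\bigl(\nu_0\widetilde{\mathcal K}_0\cdots\widetilde{\mathcal K}_{h-1}\varphi\bigr)^s.\tag{10}$$
It remains to bound the right side uniformly in $h$.

**Probability flows outward.** Put $\nu_{t+1}=\nu_t\mathcal K_t$, and define the current
$$J_t(k)=\nu_t(k)u_t(k)-\nu_t(k+1)d_t(k+1),\qquad J_t(-1)=J_t(s)=0.$$
By symmetry, $J_t(s-1-k)=-J_t(k)$. We claim that $J_t(k)\ge0$ for $k\ge s/2$.

The chain $\mathcal K_t$ is reversible with respect to $\pi_t(k)=\binom sk e^{-\beta_tk(s-k)}$. It therefore suffices to show that $f_t=\nu_t/\pi_t$ is nonincreasing in $|k-s/2|$. This holds at $t=0$, and
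$$f_{t+1}(k)=e^{(\beta_{t+1}-\beta_t)k(s-k)}(\mathcal K_tf_t)(k).$$
The first factor has the property because the schedule cools. The second inherits it because $|k-s/2|$ is itself a birth–death chain with small jump probabilities. The claim follows by induction.

Consequently $\nu_h(y\ge2\sqrt s)\ge\nu_0(y\ge2\sqrt s)\ge c$, and so
$$\nu_h\varphi\le2-c.\tag{11}$$

**The bias does not accumulate.** Put $\rho_t(k)=\Lambda^{2k}\nu_t(k)$. Under $\widetilde{\mathcal K}_t$, the current of $\rho_t$ from $k$ to $k+1$ is $\Lambda^{2k+1}J_t(k)$. For $-1\le k<s$, summation by parts gives
$$\sum_{l>k}\bigl(\rho_{t+1}-\rho_t\widetilde{\mathcal K}_t\bigr)(l)
=(\Lambda^2-\Lambda)\Lambda^{2k}J_t(k)+(\Lambda^2-1)\sum_{l>k}\Lambda^{2l}J_t(l).$$
On the right, the coefficient of $J_t(l)$ is nondecreasing in $l$. Pairing $l$ with $s-1-l$ shows that the sum is nonnegative.

Hence $\rho_t\widetilde{\mathcal K}_t\psi\le\rho_{t+1}\psi$ for every nonnegative nondecreasing $\psi$. Starting from $\nu_0\le\rho_0$ and iterating, we obtain
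$$\nu_0\widetilde{\mathcal K}_0\cdots\widetilde{\mathcal K}_{h-1}\varphi\le\rho_h\varphi\le\Lambda^{2s}\nu_h\varphi\le2-c.$$
The last step uses (11) and $\Lambda^{2s}=1+O(1/s)$.

All hot steps precede all cold steps. Combining (10) with the cold estimate, and treating side 0 by symmetry, gives
$$\Pr(H\text{ lies on one side at step }t)\le2(n+1)(1-c)^se^{ts\eta}.$$
For $t\le e^{\sqrt s/5}$ we have $ts\eta\le1$, and $n$ is polynomial in $s$. Summing over these $t$ proves (b). ∎

This last estimate holds separately for each step. Theorem 2(b) therefore remains true if the same total time is divided among any number of runs from random starts.

## The threshold at $\tau=1$

Experiments and the jamming model place the best exponent somewhat above 1 [2,4]. The results above hold for every fixed $\tau>1$. Below that range, the search cannot locate any particular configuration in polynomial time.

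**Theorem 3.** *Fix $0\le\tau\le1$. Take any graph, any target bisection, and a start at least $n/8$ exchanges from it. Then $\tau$-extremal optimization reaches the target within $t$ updates with probability at most $(t+1)2^{2-m_*}$. Here $m_*=\lfloor cn\rfloor$ for $\tau<1$, and $m_*=\lfloor\exp(\sqrt{\ln n}/10)\rfloor$ for $\tau=1$.*

*Proof.* Let the distance from the target be $m$, with $1\le m\le m_*$. It falls when both picks are misplaced and rises when both are well placed. By (1), the ratio of these probabilities is the product of the two misplaced weights divided by the product of the two well-placed weights.

For $\tau<1$, each misplaced weight is at most $m^{1-\tau}/(1-\tau)$, and each well-placed weight is at least $n^{1-\tau}/4$. The ratio is at most $1/2$ if $c$ is small.

For $\tau=1$, each misplaced weight is at most $1+\ln m$. Each well-placed weight is at least $1/4$, and their sum is at least $\frac12\ln n$. The ratio is at most $16(1+\ln m)^2/\ln n\le1/2$.

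Now apply (2) to $X=-m$, with $\kappa=\ln2$, $\eta=0$, $x=-m_*$, and $h=m_*$. ∎

On the two cliques with buses, the running time thus drops from superpolynomial at $\tau=1$ to linear at every fixed $\tau>1$.

## Suggestions for Further Study

1. The exponent in Theorem 2(b) is very small, and we have not optimized it. Is there a simple graph, preferably of bounded degree, with the full gap of Theorem 1?
2. Theorem 2(b) uses exchanges and a monotone schedule. Does it survive reheating, or the imbalance penalty of Ref. [12]?
3. Reference [2] prefers a fitness normalized by the vertex degree. Which graphs give that version a provable advantage?
4. Does Theorem 1(a) hold in the planted model from a random start?
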